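\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Perm}{\mathfrak{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\eps}{\varepsilon}

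\title[The algebraic degree of linear-quadratic games]{The algebraic degree of linear-quadratic differential games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The feedback Nash equilibria of a linear-quadratic differential game are the real stabilizing solutions of a system of coupled algebraic Riccati equations. We give a formula for the largest possible number of isolated complex solutions of this system, for every number $N\ge2$ of players and every state dimension $n$. We then prove that, for every fixed $n$, the maximal number of equilibria of a generic game is asymptotic to $2^{Nn(n+1)/2}$. The order of growth is the same for the classical costs of Starr and Ho. It drops to $2^{nN+O(\log N)}$ if no player is charged for the controls of the others.
\end{abstract}
\maketitle

{\tiny\textbf{Keywords:} differential games, coupled Riccati equations, algebraic degree, real Schubert calculus}

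{\tiny\textbf{MSC2020:} 91A23, 49N70, 14N15, 14C17}

\section{Introduction}

In a linear-quadratic differential game, $N$ players steer a common state $x\in\R^n$. Player $i$ chooses a control $u_i\in\R^{m_i}$ and faces the problem
\begin{equation}\tag{LQ}\label{LQ}
\min_{u_i}\ \int_0^\infty q_i(x,u_1,\dots,u_N)\,dt
\quad\text{subject to}\quad \dot x=Ax+\sum_{j=1}^N B_ju_j .
\end{equation}
Here $q_i$ is a real quadratic form whose restriction to the variables $u_i$ is positive definite, as in \cite{ES}. These games go back to Starr and Ho \cite{SH}, and they are a basic model of strategic interaction in economics and in multi-agent control \cite{BO,Eng05}. Their stationary linear feedback Nash equilibria are obtained from $N$ coupled algebraic Riccati equations in $N$ symmetric $n\times n$ matrices $P_1,\dots,P_N$.

A single Riccati equation has at most one stabilizing solution, but the coupled system can have several \cite{PO}. Their number has been studied in detail for $n=1$. Engwerda showed that a scalar game with positive weights, in which each player pays only for the state and for their own control, has at most three equilibria for two players \cite{Eng00a} and at most $2^N-1$ for $N$ players \cite{Eng00b}; see also \cite{Eng16}. Scalar games in discrete time are treated in \cite{NSM,SOK,CBZ}. For $n>1$, Possieri and Sassano \cite{PS} gave an elimination algorithm that finds the equilibria of a given game. The only general bound that we know from the literature is B\'ezout's, see for instance \cite[\S4.3.3]{Kri}. With the notation
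\[
\nu=\tfrac12n(n+1),
\]
which we keep throughout, it says that there are at most $2^{N\nu}$ isolated solutions.

\begin{example}\label{ex:intro}
Three players and three states lead to $18$ quadrics, with B\'ezout number $262144$. Three independent Riccati equations have at most $8^3=512$ isolated solutions, and three independent scalar games of Engwerda's type give $7^3=343$ equilibria. We will see that the sharp bound on the number of isolated complex solutions is $73216$.

B\'ezout's bound is never attained when $n\ge2$. On tuples of the form $P_i=c_ivv^T$, the quadratic part of each matrix equation is a scalar multiple of $vv^T$. This leaves $N$ equations on $\PP^{N-1}\times\PP^{n-1}$, and their common zeros are solutions at infinity.
\end{example}

The gap between these numbers leads to two questions.

\begin{quest}\label{q1}
How many isolated complex solutions can the coupled Riccati equations have?
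\end{quest}

We call this number the \emph{algebraic degree} of \eqref{LQ}. It is the number of paths that a parameter homotopy for the whole family of games has to track. An equilibrium, however, must be both real and stabilizing, so the algebraic degree could be far too large as a bound on equilibria.

\begin{quest}\label{q2}
How many feedback Nash equilibria can a generic game have?
\end{quest}

For totally mixed equilibria of finite games, the corresponding questions were answered by McKelvey and McLennan \cite{MM}.

\subsection*{Contribution}
Theorem~\ref{A} answers Question~\ref{q1} for all $n$ and all $N\ge2$. As in computations of algebraic degrees in polynomial optimization \cite{NR,LMR}, we extend the equations to a compactification on whose boundary they have no solution, and then evaluate a Chern number. Our compactification is a subvariety of a Grassmannian, and we compute its class by means of complete collineations.

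Theorem~\ref{B} answers Question~\ref{q2} asymptotically in every state dimension. The maximal number of equilibria agrees with the algebraic degree, and with $2^{N\nu}$, up to a relative error that is exponentially small in $N$. Theorem~\ref{C} gives the growth rates for the two narrower classes of costs that are most common in applications. We do not decide whether the algebraic degree is attained exactly by equilibria for every pair $(n,N)$.

\section{Preliminaries and notation}

\subsection{Equilibria and Riccati equations}
Write $u=(u_1,\dots,u_N)$ and $Bu=\sum_jB_ju_j$. A feedback $u=Kx$ is \emph{stabilizing} if all eigenvalues of $A+BK$ have negative real part. A stabilizing feedback is an \emph{equilibrium} if no player $i$ can lower their cost, for any initial state, by changing the block $K_i$ so that the feedback remains stabilizing.

We make the usual regularity assumption that the linear equations
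\begin{equation}\label{foc}
\partial_{u_i}q_i(x,u)+2B_i^Tp_i=0,\qquad i=1,\dots,N,
\end{equation}
have a unique solution $u=u(x,p)$ for all $x$ and all $p=(p_1,\dots,p_N)\in\R^{Nn}$. The \emph{Hamiltonians} of the game are the quadratic forms
\[
h_i(x,p)=q_i\bigl(x,u(x,p)\bigr)+2p_i^T\bigl(Ax+Bu(x,p)\bigr).
\]
For any tuple $h=(h_1,\dots,h_N)$ of quadratic forms in $(x,p)$, the \emph{Riccati system} of $h$ is
\begin{equation}\label{ric}
h_i(x,P_1x,\dots,P_Nx)=0\quad\text{for all }x,\qquad i=1,\dots,N.
\end{equation}
The unknown is a tuple $P=(P_1,\dots,P_N)$ of symmetric matrices, so there are $N\nu$ equations of degree at most two in $N\nu$ variables. A solution is \emph{nondegenerate} if the Jacobian is invertible there. The following lemma is standard, see \cite{ES}.

\begin{lemma}\label{lem:equil}
Equilibria are in bijection with the real solutions $P$ of \eqref{ric} for which the feedback $x\mapsto u(x,Px)$ is stabilizing.
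\end{lemma}

\begin{proof}
Let $K$ be stabilizing. By Lyapunov's theorem there is a unique symmetric $P_i$ such that $H_i(x,u)=q_i(x,u)+2x^TP_i(Ax+Bu)$ vanishes for $u=Kx$. Under any stabilizing feedback $K'$, the cost of player $i$ is $x(0)^TP_ix(0)+\int_0^\infty H_i(x,K'x)\,dt$. Write $\partial_{u_i}H_i(x,Kx)=2G_ix$. If player $i$ adds $\Delta$ to $K_i$, the integrand becomes
\[
2(\Delta x)^TG_ix+(\Delta x)^TR_i\Delta x
\]
with $R_i$ positive definite. No deviation is profitable if $G_i=0$. Otherwise $\Delta=-\eps G_i$ is profitable for small $\eps>0$. By \eqref{foc}, all $G_i$ vanish if and only if $Kx=u(x,Px)$.
\end{proof}

An equilibrium is \emph{nondegenerate} if the corresponding solution is. Let $E(n,N)$ be the maximal number of nondegenerate equilibria of a game with $n$ states, $N$ players and arbitrary $m_1,\dots,m_N$.

\begin{remark}\label{rem:generic}
A property holds for \emph{generic} games of a given format if it holds on a nonempty Zariski open set of the data $(A,B,q)$. Adding $x^TQ_ix$ to $q_i$ adds the constant $Q_i$ to the $i$-th matrix equation. By generic smoothness, all complex solutions for a generic game are therefore nondegenerate. Nondegenerate equilibria persist under small perturbations, so $E(n,N)$ is also the maximal number of equilibria of a generic game.
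\end{remark}

\subsection{Schubert cells}\label{sec:schubert}
Put $m=(N+1)n$, and let $\WW$ be the tautological bundle on $\Gr(n,m)$. If $f$ is a symmetric polynomial of degree $n(m-n)$ in the Chern roots $z_1,\dots,z_n$ of $\WW^*$, then
\begin{equation}\label{integral}
\int_{\Gr(n,m)}f=\frac1{n!}\oint\frac{f(z)\prod_{a\ne b}(z_a-z_b)}{(z_1\cdots z_n)^m}\,dz .
\end{equation}
Here $\oint$ is the integral over a product of circles centered at $0$, divided by $(2\pi\sqrt{-1})^n$.

A basis $\ell_0,\dots,\ell_{m-1}$ of linear forms on $\R^m$ identifies $w\in\C^m$ with the polynomial $\sum_e\ell_e(w)\tau^e$. Let $\mu$ be a partition with at most $n$ parts and $\mu_1\le m-n$, and put $d_k=\mu_k+n-k$. For $a\in\R$, the Schubert cell $\Omega_\mu(a)$ consists of the subspaces whose orders of vanishing at $a$ are $d_1,\dots,d_n$. It has codimension $|\mu|$, and the class of its closure is the Schur polynomial $s_\mu(z)$. The cell $\Omega^\mu$ consists of the subspaces whose nonzero elements have the degrees $d_1,\dots,d_n$.

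The subspaces with a basis of the form
\begin{equation}\label{chart}
\tau^{d_k}+\sum_{e\notin\{d_1,\dots,d_n\}}y_{ke}\tau^e,\qquad k=1,\dots,n,
\end{equation}
form an affine chart. Write $y=(y^+,y^-)$, where $y^+$ collects the coordinates with $e>d_k$. In this chart $\Omega_\mu(0)=\{y^-=0\}$ and $\Omega^\mu=\{y^+=0\}$.

Let $\delta=(n,n-1,\dots,1)$, and define integers $c_\mu\ge0$ by
\begin{equation}\label{cmu}
s_\delta^N=(z_1\cdots z_n)^N\prod_{a<b}(z_a+z_b)^N=\sum_\mu c_\mu s_\mu .
\end{equation}
All partitions that occur satisfy $|\mu|=N\nu$ and $\mu_1\le m-n$. We use special cases of two known theorems.

\begin{theorem}[Mukhin--Tarasov--Varchenko \cite{MTV}]\label{thm:mtv}
The cells $\Omega_\delta(1),\dots,\Omega_\delta(N)$ and $\Omega^\mu$, where $|\mu|=N\nu$, meet transversally in $c_\mu$ points, all of them real.
\end{theorem}

\begin{theorem}[Knutson--Miller {\cite[Theorems A and B]{KM}}]\label{thm:km}
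Let $\lambda$ be a partition with at most $n$ parts, and let $r\ge\lambda_1+n$. Let $C_\lambda$ be the set of $r\times n$ matrices whose column span lies in $\Omega_\lambda(0)\subset\Gr(n,r)$. For any antidiagonal term order, the initial scheme of the matrix Schubert variety $\overline{C_\lambda}$ is a reduced union of $s_\lambda(1,\dots,1)$ coordinate subspaces of codimension $|\lambda|$.
\end{theorem}

\subsection{Complete collineations}\label{sec:coll}
The space of complete collineations is the wonderful compactification of $\operatorname{PGL}_n$. It maps to $\PP(\C^{n\times n})$. Let $\widetilde G$ be the total space of the pullback of $\mathcal O(-1)$. We need the following facts, see \cite{DP} or \cite[\S6.1]{BK}.

The variety $\widetilde G$ is smooth, and the map $\widetilde G\to\C^{n\times n}$ is proper, birational and equivariant for $\GL_n\times\GL_n$. It has an affine chart with coordinates $(L,s,U)$, where $L$ is lower unitriangular, $U$ is upper unitriangular and $s\in\C^n$. On this chart the map is
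\begin{equation}\label{ldu}
X=L\operatorname{diag}(s_1,\ s_1s_2,\ \dots,\ s_1\cdots s_n)\,U .
\end{equation}
The translates of the chart cover $\widetilde G$. The torus of pairs of diagonal matrices has $(n!)^2$ fixed points, namely the translates of the point $(I,0,I)$ by pairs of permutation matrices.

\section{Statement of the main results}

Let the symmetric group $\Perm_n$ permute the variables $t_1,\dots,t_n$ and fix $y_1,\dots,y_n$. Put
\begin{equation}\label{Psi}
\Psi(y,t)=\sum_{\sigma\in\Perm_n}\sigma\left[\prod_{a<b}\Bigl(1+\frac{y_a-y_b}{t_a-t_b}\Bigr)\prod_{a\le b}\Bigl(1+\frac{y_b}{y_a+t_a+t_b}\Bigr)^{N}\right].
\end{equation}
This is an alternating power series in $t$ divided by the Vandermonde determinant, so it is regular at $t=0$. The value $\Psi(y,0)$ is a homogeneous Laurent polynomial of degree zero, hence a Laurent polynomial in the ratios $\xi_a=y_a/y_{a+1}$. For $J\subseteq\{1,\dots,n-1\}$, let $\Psi_J$ be the sum of its coefficients at the monomials $\xi^e$ with $\{a:e_a>0\}=J$. With the descent set $\Des(w)=\{a:w(a)>w(a+1)\}$, define
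\begin{equation}\label{D}
D(n,N)=\frac1{n!}\sum_{w\in\Perm_n}(-1)^{|\Des(w)|}\,\Psi_{\Des(w)} .
\end{equation}

\begin{thmx}\label{A}
The Riccati system of a game with $n$ states and $N$ players has at most $D(n,N)$ isolated complex solutions. Suppose that $N\ge3$ and all $m_i\ge n$, or that $N=2$ and both $m_i\ge2n$. Then the Riccati system of a generic game has exactly $D(n,N)$ complex solutions, and all of them are nondegenerate.
\end{thmx}

\begin{example}
For $n=1$ the formula gives $2^N$. For $n=2$ we have
\[
\Psi(y,0)=4^N(1+\xi_1^{-1})^N\bigl(2+N(\xi_1-2+\xi_1^{-1})\bigr).
\]
The coefficients sum to $2\cdot8^N$, and $\Psi_{\{1\}}=N4^N$. Hence $D(2,N)=8^N-N4^N$.

For $n=3$ the coefficients sum to $6\cdot64^N$. The sums over the monomials with $e_1>0$, with $e_2>0$, and with both inequalities are
\begin{gather*}
\tfrac34N(6N^2-13N+15)\,16^N,\qquad N(2N^2+2N+3)\,16^N,\\
\tfrac12N(N^4+2N^3+N^2-N+9)\,8^N .
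\end{gather*}
These four sums enter \eqref{D} with the weights $\frac16,-\frac12,-\frac12,1$. Therefore
\[
D(3,N)=64^N-\tfrac18N(26N^2-31N+57)\,16^N+\tfrac12N(N^4+2N^3+N^2-N+9)\,8^N .
\]
The first values are $8$, $512$, $73216$ and $8658944$. The first is the classical count for one Riccati equation, and the third is the number in Example~\ref{ex:intro}.
\end{example}

The next result shows that almost all of the complex solutions can be equilibria at the same time.

\begin{thmx}\label{B}
If $N>4n^4$, then
\[
\Bigl(1-(Nn+1)^{\binom n2}e^{-N/(8n^5)}\Bigr)2^{N\nu}\ \le\ E(n,N)\ \le\ D(n,N)\ \le\ 2^{N\nu}.
\]
In particular, $E(n,N)\sim 2^{Nn(n+1)/2}$ as $N\to\infty$, for every fixed $n$.
\end{thmx}

We call the costs \emph{classical} if they have the form used in \cite{SH},
\[
q_i=x^TQ_ix+\sum_ju_j^TR_{ij}u_j,
\]
with symmetric weights and $R_{ii}$ positive definite. The matrices $R_{ij}$ with $i\ne j$ are the \emph{cross weights}. Let $E_{\rm cl}(n,N)$ be the maximal number of nondegenerate equilibria for classical costs. Let $E_0(n,N)$ be the same maximum for classical costs with zero cross weights.

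\begin{thmx}\label{C}
For every $n$ there is a constant $C>0$ such that, for all $N$,
\begin{enumerate}
\item $C^{-1}2^{N\nu}\le E_{\rm cl}(n,N)\le 2^{N\nu}$,
\item $(2^N-1)^n\le E_0(n,N)\le C\,N^{n^2}2^{nN}$.
\end{enumerate}
\end{thmx}

The games that we construct for Theorem~\ref{B} and Theorem~\ref{C}(1) have costs that need not be positive outside a player's own control. The lower bound in Theorem~\ref{C}(2) holds with positive definite $Q_i$. We prove Theorem~\ref{C} in the next section, and Theorems~\ref{A} and~\ref{B} in Section~\ref{sec:proofs}.

\section{Games with classical costs}

For classical costs, \eqref{foc} gives $u_j=-R_{jj}^{-1}B_j^Tp_j$. With $S_{ij}=B_jR_{jj}^{-1}R_{ij}R_{jj}^{-1}B_j^T$, the Riccati system becomes
\begin{equation}\label{care}
F^TP_i+P_iF+Q_i+\sum_jP_jS_{ij}P_j=0,\qquad F=A-\sum_jS_{jj}P_j,
\end{equation}
where $F$ is the closed-loop matrix.

\begin{proof}[Proof of Theorem~\ref{C}(1)]
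The upper bound is B\'ezout's. Since $E_{\rm cl}(n,N)\ge1$ by part (2), it is enough to prove the lower bound for large $N$.

Take $A=-\eps I$, $B_j=\eps I$, $R_{jj}=I$, and $R_{ij}=\eps^{-2}S_{ij}$ for $i\ne j$. As $\eps\to0$, the system \eqref{care} tends to
\begin{equation}\label{pure}
Q_i+\sum_{j\ne i}P_jS_{ij}P_j=0,\qquad i=1,\dots,N,
\end{equation}
and $F=-\eps(I+\eps\sum_jP_j)$. For small $\eps>0$, every nondegenerate real solution of \eqref{pure} thus gives a nondegenerate equilibrium. We construct a system \eqref{pure} with many such solutions.

The even integers $\kappa_{ab}=2^a+2^b$, for $1\le a\le b\le n$, are distinct and at most $k=2^{n+1}$. Let $M\ge k$, and let $P^1,\dots,P^M$ be unknown symmetric matrices. Write $e_{ab}$ for the matrix units and $[\,\cdot\,]$ for the indicator of a condition. For $1-k\le i\le M$ and a parameter $t>0$, put
\[
G^i=-Q^i+\sum_{a\le b}t^{\,2j\kappa_{ab}+\kappa_{ab}^2+2[a\ne b]}\,P^j(e_{ab}+e_{ba})P^j,
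\qquad Q^i_{cd}=t^{-2i\kappa_{cd}-\kappa_{cd}^2}.
\]
In each summand $j$ stands for $i+\kappa_{ab}$, and the summand is omitted unless $1\le j\le M$. Substitute $P^j_{cd}=t^{-2j\kappa_{cd}-[c\ne d]}Y^j_{cd}$. In $G^i_{cd}/Q^i_{cd}$, the monomial $Y^j_{ca}Y^j_{bd}$ then carries the power of $t$ with exponent
\[
(\kappa_{ab}-\kappa_{cd})^2+2[a\ne b]-[c\ne a]-[b\ne d],
\]
and the same holds with $a$ and $b$ exchanged. The exponent is zero if $\{c,d\}=\{a,b\}$ and the monomial is $(Y^j_{ab})^2$. In all other cases it is positive. Hence, as $t\to0$, the $M\nu$ equations
\begin{equation}\label{entries}
G^i_{ab}=0\qquad(a\le b,\ \ 1\le i+\kappa_{ab}\le M)
\end{equation}
tend after rescaling to $(1+[a=b])(Y^j_{ab})^2=1$, one for each variable. Fix $t$ so small that \eqref{entries} has $2^{M\nu}$ nondegenerate real solutions.

It remains to write \eqref{entries} in the form \eqref{pure}. It consists of the matrix equations $G^i=0$ for $1\le i\le M-k$, and
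\begin{equation}\label{ends}
\pi_iG^i+(1-\pi_i)G^{i+M}=0\qquad(1-k\le i\le0),
\end{equation}
where $\pi_i$ is the projection onto the entries with $\kappa_{ab}>-i$. Let $S=\operatorname{diag}(2,4,\dots,2^n)$. The operator $\Lambda(Z)=SZ+ZS$ multiplies the entry $(a,b)$ by $\kappa_{ab}$, so every $\pi_i$ is a polynomial in $\Lambda$ of degree less than $\nu$. For each of the $2k$ matrices $G$ in \eqref{ends}, introduce symmetric unknowns $Z_0,\dots,Z_{\nu-1}$ with the equations $Z_0=G$ and $Z_r=\Lambda(Z_{r-1})$. Then \eqref{ends} becomes a set of linear relations with scalar coefficients among the new unknowns.

We now have $N=M+2k\nu$ matrix equations in $N$ unknowns, with the same nondegenerate solutions. Each new unknown $Z$ occurs only in terms $TZ+ZT$ with $T$ symmetric. Put $P=Z+cI$ and replace each such term by
\[
c^{-1}PTP-cT=TZ+ZT+c^{-1}ZTZ.
\]
For large $c$ our solutions persist. Finally, each equation involves at most $2\nu$ unknowns, and each unknown occurs in at most $\max(\nu,3)$ equations. Both numbers are at most $N/2$. By Hall's theorem we can number the equations so that the $i$-th does not involve the $i$-th unknown. The result is a system \eqref{pure} with at least $2^{(N-2k\nu)\nu}$ nondegenerate real solutions.
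\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Treat $F$ as a further unknown in \eqref{care}. View it as a point $(f_0:F)$ of $\PP^{n^2}$, and view the graph of $P_i$ as a point $L_i$ of the Lagrangian Grassmannian $\LG(n,2n)$. The $i$-th equation says that the form $2p^TFx+f_0(x^TQ_ix+p^TS_{ii}p)$ vanishes on $L_i$. It is therefore a section of $\Sym^2L_i^*\otimes\mathcal O_{\PP^{n^2}}(1)$. The entries of $P_j$ are ratios of Pl\"ucker coordinates, so the $n^2$ equations that define $F$ extend to sections of $\mathcal O(1,\dots,1)$ on $\PP^{n^2}\times\LG(n,2n)^N$.

These bundles are globally generated, and isolated zeros persist under perturbation. Hence the number of isolated solutions is at most the top Chern number of their direct sum. Let $\sigma$ be the Pl\"ucker class and put $a_k=\int c_{\nu-k}(\Sym^2L^*)\sigma^k$. The Chern number equals
\[
\sum_{k_0+\dots+k_N=n^2}\binom{n^2}{k_0,\dots,k_N}a_{k_1}\cdots a_{k_N}.
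\]
Here $a_0=2^n$ is the Euler characteristic of $\LG(n,2n)$. Choose $\gamma$ with $a_k\le2^n\gamma^k$ for all $k$. Then the sum is at most $2^{nN}(1+\gamma N)^{n^2}$.

For the lower bound we take a product of scalar games as in \cite{Eng00b}. Let $S_{ii}=I$, $Q_i=0$ and $A=\operatorname{diag}(\eps,\eps^2,\dots,\eps^n)$. Given nonempty sets $J_1,\dots,J_n$ of players, put $\alpha_k=\eps^k/(2|J_k|-1)$. The diagonal matrices with $(P_i)_{kk}=2\alpha_k[i\in J_k]$ solve \eqref{care}, with $F=-\operatorname{diag}(\alpha_1,\dots,\alpha_n)$. The linearization acts on the $(k,l)$ entries of the $N$ matrices by
\[
(v_i)_i\longmapsto\Bigl((\beta_i-\alpha_k-\alpha_l)v_i-\beta_i\sum_jv_j\Bigr)_i,\qquad \beta_i=(P_i)_{kk}+(P_i)_{ll}.
\]
For small $\eps>0$ no $\beta_i-\alpha_k-\alpha_l$ vanishes. The map is then singular only if $\sum_i\beta_i/(\beta_i-\alpha_k-\alpha_l)=1$. This sum equals $2|J_k|$ if $k=l$, and it tends to $2|J_k|$ as $\eps\to0$ if $k<l$. We obtain $(2^N-1)^n$ nondegenerate equilibria, which persist for small positive definite $Q_i$.
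\end{proof}

\section{Homogeneous equations for equilibria}

\subsection{A compactification in the Grassmannian}
To a tuple $P$ of symmetric matrices we attach the subspace
\[
W_P=\{(x,P_1x,\dots,P_Nx):x\in\C^n\}\subset\C^m .
\]
These subspaces form an affine space $\MM^\circ\subset\Gr(n,m)$ of dimension $N\nu$. Let $\MM$ be its closure and put $\partial\MM=\MM\setminus\MM^\circ$. A tuple $h$ of quadratic forms gives a section of $\EE=(\Sym^2\WW^*)^{\oplus N}$, whose zero scheme in $\MM^\circ$ is defined by \eqref{ric}. We call $h$ \emph{admissible} if this section has no zero on $\partial\MM$. Since $\partial\MM$ is projective, admissibility is a Zariski open condition.

\begin{proposition}\label{prop:count}
There is an admissible tuple of real forms of rank at most $2n$. The Riccati system of an admissible tuple has exactly $\int_\MM c_{N\nu}(\EE)$ solutions, counted with multiplicity. No tuple has more isolated solutions.
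\end{proposition}

\begin{proof}
Take $h_i(w)=(g_iw)^T(g_iw)$ with linear maps $g_i\colon\C^m\to\C^{2n}$. The $n$-tuples of vectors in $\C^{2n}$ that span an isotropic subspace of dimension $k$ form a set of dimension $k(2n-k)-\binom{k+1}2+kn$. This increases with $k\le n$, and equals $2n^2-\nu$ for $k=n$. For a fixed $W$, the vanishing of all $h_i$ on $W$ is therefore a condition of codimension $N\nu$ on $(g_1,\dots,g_N)$. As $\dim\partial\MM<N\nu$, generic maps $g_i$ give an admissible tuple. They can be chosen real.

If $h$ is admissible, its zero scheme is both projective and affine, hence finite. It lies in the smooth open set $\MM^\circ$, so its length is $\int_\MM c_{N\nu}(\EE)$ by \cite[Proposition 14.1]{Ful}. The last claim holds because admissible tuples are dense and isolated solutions of a square system persist under perturbation.
\end{proof}

We next show that the Hamiltonians of games are general enough.

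\begin{lemma}\label{lem:realize}
Let $N$ and $m_1,\dots,m_N$ be as in the second part of Theorem~\ref{A}, and let $h$ be a tuple of real forms of rank at most $2n$. Then $h$ is a limit of Hamiltonians of games of this format. If the Riccati system of $h$ has $r$ nondegenerate real solutions, then $E(n,N)\ge r$.
\end{lemma}

\begin{proof}
We may add controls $v$ that do not affect the state and cost $|v|^2$ to their owner. So it suffices to treat the smallest $m_i$.

Let $N\ge3$. The kernel of $h_i$ meets $\{x=0\}$ in dimension at least $Nn-2n\ge n$. Choose an $Nn\times n$ matrix $\Gamma_i$ of rank $n$ whose columns lie in this intersection. After an arbitrarily small linear change of the variables $p$ in each $h_i$ separately, the matrix $\Gamma=(\Gamma_1|\cdots|\Gamma_N)$ and its $N$ diagonal blocks are invertible. Multiplying each $\Gamma_i$ on the right, we make these blocks the identity. Consider the game
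\[
\dot x=-\eps x-\eps^2\sum_ju_j,\qquad
q_i=h_i(x,\Gamma u)+\eps^2\bigl(2u_i^T(\Gamma u)_i-|u_i|^2\bigr).
\]
The term $h_i(x,\Gamma u)$ does not depend on $u_i$. Hence $q_i$ restricts to $\eps^2|u_i|^2$ on the variables $u_i$, and \eqref{foc} reads $\Gamma u=p$. The Hamiltonians are $h_i+O(\eps)$. For bounded $P$ the closed-loop matrix is $-\eps(I+O(\eps))$. Both claims follow.

Let $N=2$, and write $j=3-i$. Give player $i$ two controls $u_i,v_i\in\R^n$, and put
\[
\dot x=-x+\eps(u_1+u_2),\qquad q_i=\eps|u_i|^2+|v_i-u_j|^2+g_i(x,u_j,v_j).
\]
Now \eqref{foc} gives $u_j=-p_j$ and $v_j=-p_i$. For every $\eps>0$ we can thus choose the quadratic form $g_i$ so that the Hamiltonian is exactly $h_i$. The closed-loop matrix $-I-\eps(P_1+P_2)$ is stable at the given solutions when $\eps$ is small.
\end{proof}

\subsection{The class of the compactification}
Let $\widehat\MM$ be the closure of the set of tuples
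\[
(X,Y_1,\dots,Y_N)=(X,P_1X,\dots,P_NX)\in\C^{m\times n}
\]
with $X$ invertible and all $P_i$ symmetric. It is invariant under the torus that acts on the entry $X_{ba}$ with weight $z_a-t_b$ and on $(Y_i)_{ba}$ with weight $z_a+t_b$. Let $H(z,t)$ be its equivariant class. The matrices of rank $n$ in $\widehat\MM$ are exactly the bases of the subspaces in $\MM$. Hence the class of $\MM$ in $\Gr(n,m)$ is $H(z,0)$.

\begin{proposition}\label{prop:class}
With $y_a=z_a-t_a$, put
\[
T(z,t)=y_1\prod_{a<n}(y_{a+1}-y_a)\prod_{a<b}(z_b-z_a)(t_a-t_b)\prod_{a\le b}(z_a+t_b)^N .
\]
Then
\begin{equation}\label{loc}
\frac{H(z,t)}{\prod_{a,b}(z_a-t_b)(z_a+t_b)^N}=\sum_{w,\sigma\in\Perm_n}\frac1{T(wz,\sigma t)} .
\end{equation}
\end{proposition}

\begin{proof}
For invertible $X$, consider the subspace $\mathcal P_X=\{PX:P=P^T\}$ of $\C^{n\times n}$. We claim that these subspaces extend to a subbundle $\mathcal P$ of the trivial bundle on $\widetilde G$. By equivariance it is enough to check this in the chart \eqref{ldu}. Let $\Delta$ be the diagonal factor there. Since $PX=L^{-T}(L^TPL)\Delta U$, the space $\mathcal P_X$ has the basis
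\[
L^{-T}e_{aa}U,\qquad L^{-T}\bigl(e_{ba}+s_{a+1}\cdots s_b\,e_{ab}\bigr)U\quad(a<b).
\]
These matrices are regular and linearly independent on the whole chart, which proves the claim.

The total space of $\mathcal P^{\oplus N}$ is smooth, and it maps properly and birationally onto $\widehat\MM$. We list its tangent weights at the zero vector over $(I,0,I)$. The coordinates $s_1$ and $s_{a+1}$ have weights $y_1$ and $y_{a+1}-y_a$. For $a<b$, the coordinates $U_{ab}$ and $L_{ba}$ have weights $z_b-z_a$ and $t_a-t_b$. The fiber of $\mathcal P$ consists of the lower triangular matrices, with weights $z_a+t_b$ for $a\le b$. The product of all weights is $T(z,t)$.

No weight is zero, so the fixed points are the $(n!)^2$ translates of this point. The left side of \eqref{loc} is the equivariant multiplicity of $\widehat\MM$ at the origin. By localization \cite[\S4]{Bri}, it is the sum over the fixed points of the inverse products of the tangent weights.
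\end{proof}

\section{Computing the number of equilibria}\label{sec:proofs}

\subsection{Preliminary results}
The four lemmas of this subsection produce real solutions. We first intersect $\MM^\circ$ with single Schubert cells. We then pass to $N$ cells of type $\delta$, and finally to $N$ quadrics. The last two steps are degenerations of the kind used in real enumerative geometry by Sottile \cite{Sot97,Sot99} and Vakil \cite{Vak}.

Assume that $N>4n^4$, and put
\[
d=\Bigl\lceil N\Bigl(\frac{n+1}2-\frac1{4n^2}\Bigr)\Bigr\rceil,\qquad M=N\nu-nd>0 .
\]
For $b=(b_1,\dots,b_N)\in\C^{Nn}$ write $P\cdot b=\sum_iP_ib_i$. The linear form $a^Tx+b^Tp$ restricts on $W_P\cong\C^n$ to the vector $a+P\cdot b$. The first lemma says that once $d$ generic forms vanish, the restrictions of the remaining forms can be prescribed freely. Its proof uses a form of Cartan's inequality for prolongations.

\begin{lemma}\label{lem:free}
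For generic $b^1,\dots,b^d\in\R^{Nn}$, the space $\Pi=\{P:P\cdot b^1=\dots=P\cdot b^d=0\}$ has dimension $M$. Every real affine map $\Pi(\R)\to\R^n$ has the form $P\mapsto a+P\cdot b$ with real $a$ and $b$.
\end{lemma}

\begin{proof}
For tuples $P^1,\dots,P^k$ with $1\le k\le n$, let $V\subseteq(\C^n)^k$ be the image of the map $b\mapsto(P^1\cdot b,\dots,P^k\cdot b)$. We claim that $V=(\C^n)^k$ whenever $P^1,\dots,P^k$ are linearly independent elements of $\Pi$.

Let $V^{(1)}$ be the space of $k$-tuples of symmetric matrices which, as maps $\C^n\to(\C^n)^k$, have image in $V$. Put $\rho=\dim V\le n^2$ and $e=\dim V^{(1)}$. For each $i$, the tuple $(P^1_i,\dots,P^k_i)$ lies in $V^{(1)}$. The choices of $(P^1,\dots,P^k)$ with given $\rho$ and $e$ therefore form a constructible set of dimension at most $n^4+Ne$. For each such choice, membership in $\Pi$ imposes $\rho d$ independent linear conditions on $(b^1,\dots,b^d)$. So for generic $b^1,\dots,b^d$ only pairs $(\rho,e)$ with $n^4+Ne\ge\rho d$ occur. This gives $e>\frac12\rho(n+1)-\frac12$, and hence
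\begin{equation}\label{slope}
e\ge\tfrac12\rho(n+1).
\end{equation}

Suppose that the claim fails, with $k$ minimal. Then $V$ projects onto the first $k-1$ factors, with a kernel $V'\subset\C^n$ of dimension $\rho'<n$. An element of $V^{(1)}$ whose first $k-1$ matrices vanish is a symmetric matrix with image in $V'$. Thus
\[
e\le(k-1)\nu+\tfrac12\rho'(\rho'+1),\qquad\text{while}\qquad \tfrac12\rho(n+1)=(k-1)\nu+\tfrac12\rho'(n+1).
\]
By \eqref{slope} we get $\rho'=0$ and $e=(k-1)\nu$. So $V$ is the graph of a linear map $v_k=\sum_{r<k}T_rv_r$, and $\sum_{r<k}T_rS_r$ is symmetric for all symmetric $S_r$. Each $T_r$ is then symmetric and commutes with all symmetric matrices, so it is a scalar. This makes $P^k$ a linear combination of $P^1,\dots,P^{k-1}$, a contradiction. The claim is proved.

For $k=1$ the claim says that $b\mapsto P\cdot b$ is onto for every nonzero $P\in\Pi$. Such a $P$ imposes $nd$ conditions on $(b^1,\dots,b^d)$, so $\dim\Pi\le N\nu-nd=M$. The opposite inequality is clear.

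Finally, consider the map $\Pi\otimes\C^n\to\C^{Nn}$ given by $P\otimes v\mapsto(P_1v,\dots,P_Nv)$. A nonzero element of its kernel can be written as $\sum_{r\le k}P^r\otimes v_r$ with $k\le n$ and independent $P^r$. Then $(v_1,\dots,v_k)$ is a nonzero vector orthogonal to $V$, contrary to the claim. So the map is injective. Its transpose is surjective and defined over $\R$, which is the last assertion.
\end{proof}

\begin{lemma}\label{lem:deep}
There is a real basis $\ell_0,\dots,\ell_{m-1}$ with the following property. For every $\mu$ with $c_\mu>0$ and $\mu_n\ge d$, the intersection $\MM^\circ\cap\Omega_\mu(0)$ has at least $s_\mu(1,\dots,1)$ real points at which it is transversal.
\end{lemma}

\begin{proof}
Let $\ell_0,\dots,\ell_{d-1}$ be the forms $p\mapsto(b^s)^Tp$ from Lemma~\ref{lem:free}. Write $\mu=\lambda+(d,\dots,d)$, so that $|\lambda|=M$ and $s_\lambda(1,\dots,1)=s_\mu(1,\dots,1)$. Let $Y(P)$ be the $(m-d)\times n$ matrix whose rows are the restrictions of $\ell_d,\dots,\ell_{m-1}$ to $W_P$. Then $W_P\in\Omega_\mu(0)$ if and only if $P\in\Pi$ and $Y(P)\in C_\lambda$. The $nd$ equations of $\Pi$ are independent. Hence the intersection is transversal at $W_P$ if $Y|_\Pi$ is transversal to $C_\lambda$ at $P$.

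On finitely many ideals, a term order is represented by a single integer weight vector. By Theorem~\ref{thm:km}, one scaling of the matrix entries by powers of $t$ therefore degenerates all the varieties $\overline{C_\lambda}$ flatly to reduced unions of coordinate subspaces. A generic real affine subspace of dimension $M$ meets each of these coordinate subspaces transversally in one real point, which is a smooth point of the corresponding union. The flat family is smooth at such a point. By the implicit function theorem, the intersection points remain real and transversal for small real $t\ne0$.

Undoing the scaling, we obtain a real affine subspace that meets every $\overline{C_\lambda}$ transversally in $s_\lambda(1,\dots,1)$ real smooth points. After a small translation it avoids the sets $\overline{C_\lambda}\setminus C_\lambda$, which have codimension greater than $M$. By Lemma~\ref{lem:free} we can choose $\ell_d,\dots,\ell_{m-1}$ so that $Y|_\Pi$ parametrizes this subspace. A small perturbation of these forms makes $\ell_0,\dots,\ell_{m-1}$ a basis and preserves the transversal real points.
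\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $\MM^\circ\cap\Omega_\mu(0)$ has at least $r_\mu$ transversal real points for each $\mu$ with $c_\mu>0$. Then for small $\eps>0$ the intersection
\[
\MM^\circ\cap\Omega_\delta(\eps)\cap\Omega_\delta(2\eps)\cap\dots\cap\Omega_\delta(N\eps)
\]
has at least $\sum_\mu c_\mu r_\mu$ transversal real points.
\end{lemma}

\begin{proof}
Put $Z_\eps=\bigcap_i\Omega_\delta(i\eps)$. Fix $\mu$ and use the chart \eqref{chart}. By Theorem~\ref{thm:mtv}, $Z_1$ contains $c_\mu$ disjoint real analytic graphs $y^-=\varphi(y^+)$ over a neighborhood of $y^+=0$, along which the $N$ cells are transversal. The substitution $\tau\mapsto\tau/\eps$ carries $Z_1$ to $Z_\eps$ and multiplies $y_{ke}$ by $\eps^{d_k-e}$. It expands $y^+$ and contracts $y^-$.

Over any fixed ball in the coordinates $y^+$, and for small $\eps$, the set $Z_\eps$ therefore contains $c_\mu$ disjoint real graphs. They converge in the $C^1$ topology to $\{y^-=0\}=\Omega_\mu(0)$. Each of them meets $\MM^\circ$ transversally in a real point near each of the $r_\mu$ given points. The cells $\Omega_\mu(0)$ are disjoint, so different $\mu$ give different points.
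\end{proof}

\begin{lemma}\label{lem:quadrics}
Let $a_1,\dots,a_N\in\R$, and suppose that $\MM^\circ\cap\bigcap_i\Omega_\delta(a_i)$ has $r$ transversal real points. Then there are real forms $h_1,\dots,h_N$ of rank $2n$ whose Riccati system has at least $2^{nN}r$ nondegenerate real solutions.
\end{lemma}

\begin{proof}
Fix $i$, and let $\theta_e(w)$ be the coefficient of $(\tau-a_i)^e$ in the polynomial $w$. Put
\[
h_i=\sum_{e=0}^{2n-1}(-\eps^2)^e\,\theta_e^2 .
\]
Consider the chart \eqref{chart} for $\delta$, centered at $a_i$. A subspace in this chart has a unique basis $w_1,\dots,w_n$ with $\theta_{2k-1}(w_j)=[k=j]$ for $1\le j,k\le n$. The numbers $Y_{kj}=\theta_{2k-2}(w_j)$ are among the coordinates of the chart, and $\Omega_\delta(a_i)$ is given by $Y_{kj}=0$ for $k\le j$. The vanishing of $h_i$ on the subspace is the equation
\[
O^TO=I,\qquad\text{where } O_{kj}=\eps^{2(k-j)-1}Y_{kj}.
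\]
In particular, the zero scheme is smooth of codimension $\nu$.

Near each of the $2^n$ diagonal sign matrices, the entries $O_{kj}$ with $k>j$ are local coordinates on the real orthogonal group. If the $Y_{kj}$ with $k>j$ stay bounded, these entries are $O(\eps)$. The coordinates $Y_{kj}=\eps^{2(j-k)+1}O_{kj}$ with $k\le j$ then tend to zero, together with their derivatives. So over any bounded part of $\Omega_\delta(a_i)$, the zero scheme contains $2^n$ disjoint real graphs that converge to the cell in the $C^1$ topology.

Choose one graph for each $i$. For small $\eps>0$, the chosen graphs and $\MM^\circ$ meet transversally in a real point near each of the $r$ given points. These are nondegenerate solutions, and different choices give different solutions.
\end{proof}

\subsection{The proof of Theorem~\ref{A}}
By Proposition~\ref{prop:count} and Lemma~\ref{lem:realize}, each format in the second part of the theorem contains a game with admissible Hamiltonians. The Hamiltonians depend rationally on the game, so those of a generic game are admissible. By Remark~\ref{rem:generic}, all its solutions are nondegenerate. In view of Proposition~\ref{prop:count}, it remains to show that $\int_\MM c_{N\nu}(\EE)=D(n,N)$.

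We have $c_{N\nu}(\EE)=\prod_{a\le b}(z_a+z_b)^N$. By \eqref{integral}, the Chern number is the limit as $t\to0$ of
\[
\frac1{n!}\oint\ \prod_{a\ne b}(z_a-z_b)\prod_{a\le b}(z_a+z_b)^N\,\frac{H(z,t)}{\prod_{a,b}(z_a-t_b)(z_a+t_b)^N}\,dz .
\]
We integrate over the circles $|z_a|=a$. Let $t$ be small with distinct coordinates, and insert \eqref{loc}. The radii are distinct, so no summand has a pole on the contour.

The first two products are symmetric in $z$. We may therefore remove the permutation $w$ from the summand $1/T(wz,\sigma t)$, and integrate over $|z_a|=w(a)$ instead. In this summand substitute $z=y+\sigma t$ and move the contour to $|y_a|=w(a)$. No pole is crossed when $t$ is small. For $\sigma$ equal to the identity, the integrand is
\[
\frac1{y_1\prod_{a<n}(y_{a+1}-y_a)}\ \prod_{a<b}\frac{z_a-z_b}{t_a-t_b}\ \prod_{a\le b}\Bigl(\frac{z_a+z_b}{z_a+t_b}\Bigr)^N,\qquad z=y+t .
\]
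The last two products form the bracket in \eqref{Psi}. Summing over $\sigma$ and letting $t\to0$ gives
\[
\int_\MM c_{N\nu}(\EE)=\frac1{n!}\sum_{w\in\Perm_n}\ \oint_{|y_a|=w(a)}\frac{\Psi(y,0)}{\prod_{a<n}(1-\xi_a)}\,\frac{dy}{y_1\cdots y_n}.
\]
On the contour for $w$, the factor $1/(1-\xi_a)$ equals $\sum_{k\ge0}\xi_a^k$ if $a\notin\Des(w)$, and $-\sum_{k\ge1}\xi_a^{-k}$ if $a\in\Des(w)$. The integral is a constant term, and so it equals $(-1)^{|\Des(w)|}\Psi_{\Des(w)}$. This is \eqref{D}. \qed

\subsection{The proof of Theorem~\ref{B}}
The inequalities $E(n,N)\le D(n,N)\le2^{N\nu}$ follow from Theorem~\ref{A} and B\'ezout's theorem. Lemmas~\ref{lem:deep}, \ref{lem:split}, \ref{lem:quadrics} and~\ref{lem:realize}, applied in this order, give
\begin{equation}\label{lower}
E(n,N)\ge2^{nN}\sum_{\mu_n\ge d}c_\mu\,s_\mu(1,\dots,1).
\end{equation}
By \eqref{cmu}, the sum over all $\mu$ equals $2^{N\binom n2}$. Since $n+\binom n2=\nu$, we only need to bound the terms with $\mu_n<d$. There are none if $n=1$, so let $n\ge2$.

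Weyl's dimension formula gives $s_\mu(1,\dots,1)\le(Nn+1)^{\binom n2}$. Moreover, $c_\mu$ is at most the coefficient of $z^\mu$ in $s_\delta^N$. Divide the coefficients of $s_\delta^N$ by $2^{N\binom n2}$ and regard them as probabilities. By the product in \eqref{cmu}, the exponent of $z_n$ is then distributed as $N$ plus the number of heads in $N(n-1)$ fair coin tosses. Its mean is $N(n+1)/2$. By Hoeffding's inequality, it is smaller than $d$ with probability at most
\[
\exp\Bigl(-\frac{2\,(N/4n^2)^2}{N(n-1)}\Bigr)\le e^{-N/(8n^5)} .
\]
Therefore
\[
\sum_{\mu_n<d}c_\mu\,s_\mu(1,\dots,1)\le(Nn+1)^{\binom n2}e^{-N/(8n^5)}\,2^{N\binom n2}.
\]
Together with \eqref{lower}, this proves the theorem. \qed

\end{document}
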